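\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\title[Rigidity of proper small modifications]{Rigidity of proper small modifications and actions of N\'eron models}
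\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved that projective small modifications are rigid, and expected the same for proper ones. We confirm this in every characteristic. If $X$ is a normal proper variety and $S$ has rational singularities, then every proper small modification of $X\times S$ over $S$ is a product. For smooth parameter spaces, rigidity also holds for algebraic spaces and in mixed characteristic. Consequently, the neutral component of the N\'eron model acts on every proper minimal model of an abelian variety. We also answer Koll\'ar's question on the multiplicities of the fibers of such models in characteristic $0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The smooth locus of a minimal elliptic surface with a section is a group scheme, and its translation action extends to the whole surface. This goes back to Kodaira and N\'eron. It reflects the uniqueness of the minimal model, which forces every birational translation to be an automorphism.

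In higher dimensions, a birational map between minimal models is only a \emph{small modification}, that is, an isomorphism in codimension $1$. An individual translation can be a nontrivial flop. One may still hope that flops do not move in families, so that a connected group of translations acts regularly. Hanamura \cite{Han87} proved such a statement for projective minimal models in characteristic $0$, and Kim \cite{Kim24} for N\'eron models of projective Lagrangian fibrations.

Koll\'ar \cite{Kol25} found the principle behind these results: projective small modifications are rigid. He deduced that the neutral component of the N\'eron model acts on every \emph{projective} minimal model. His proof transports an ample divisor and applies the Matsusaka--Mumford criterion \cite{MM64}. Non-projective models occur naturally, however. In \cite[Example~21]{Kol25}, the only smooth minimal models on which the whole N\'eron model acts are non-projective. Koll\'ar remarks in \cite[\S4]{Kol25} that rigidity is likely to hold for proper modifications as well. Our main theorem confirms this.

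\begin{theorem}\label{thm:main}
Let $X$ and $S$ be normal varieties over an algebraically closed field, with $X$ proper. Let $f:Y\to S$ be a proper morphism from a normal variety and $\phi:X\times S\rat Y$ a small modification over $S$. Assume one of the following.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every rational map from $S$ to an abelian variety is a morphism.
\item $\phi$ is a family of birational maps: every closed fiber of $f$ is irreducible and meets the open set on which $\phi^{-1}$ is an isomorphism.
\end{enumerate}
Then there exist a unique small modification $X\rat X'$ to a normal proper variety and a unique small proper birational morphism $S'\to S$ from a normal variety such that the induced map
\[ X'\times S'\rat X\times S\rat Y \]
is an isomorphism. If $f$ is equidimensional, in particular in case \textnormal{(ii)}, then $S'=S$.
\end{theorem}

Condition (i) holds when $S$ has rational singularities (\cite[Lemma~8.1]{Kaw85} in characteristic $0$), and it is the property of rational singularities used in \cite[\S4]{Kol25}. Thus (i) and (ii) cover the two cases of Koll\'ar's theorem. Some assumption is necessary, and so is the factor $S'$; see \S\ref{sec:examples}. For smooth parameter spaces we prove a version over any noetherian base, in which $X$ and $Y$ may be algebraic spaces (Theorem~\ref{thm:smooth}).

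Our second theorem concerns minimal models, defined in \S\ref{sec:minimal}. Items (1) and (2) remove projectivity from \cite[Theorems~7 and~1]{Kol25}. Item (3) answers the question in \cite[Remark~6.3]{Kol25}: must a fiber whose multiplicities have no common factor contain a reduced component?

\begin{theorem}\label{thm:main2}
Let $B$ be an excellent integral scheme with a dualizing complex and function field $K$. Let $X\to B$ be a proper minimal model, where $X$ may be an algebraic space.
\begin{enumerate}
\item \textnormal{(Corollary~\ref{cor:action})} Let $G\to B$ be a smooth group scheme with connected fibers. Every rational action of $G_K$ on $X_K$ extends to a regular action of $G$ on $X$.
\item \textnormal{(Corollary~\ref{cor:neron})} If $B$ is Dedekind and $X_K$ is a torsor under an abelian variety $A$, then the neutral component of the N\'eron model of $A$ acts on $X$.
\item \textnormal{(Proposition~\ref{prop:gcd} and Example~\ref{ex:gcd})} Let $B$ be a smooth curve over an algebraically closed field of characteristic $0$, and let $X_K$ be an abelian variety of dimension $n$. If $n\le2$, then a fiber whose multiplicities have greatest common divisor $1$ has a reduced component. This fails for every $n\ge3$.
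\end{enumerate}
\end{theorem}

Over a field of characteristic $0$, one can also approach Theorem~\ref{thm:main2}(1) through the familiar fact that vector fields on a normal variety extend across codimension $2$. That argument does not apply in positive or mixed characteristic, and it does not reach the singular points of $S$ in Theorem~\ref{thm:main}. We do not address the existence of minimal models, and we prove Theorem~\ref{thm:main} for singular $S$ only when $Y$ is a scheme.

\subsection{Outline of the proof}
We fix the definitions in \S\ref{sec:def}. The proof of rigidity then splits into two cases, according to whether the parameter space is smooth.

In \S\ref{sec:smooth} the parameter space is smooth. The map $\phi$ gives a birational transport between any two fibers of $f$, which is the identity along the diagonal. Its Taylor coefficients along the diagonal are regular in codimension $1$, hence everywhere. The transport is therefore regular near the diagonal, and the cocycle condition makes it regular everywhere. Passing through a formal power series ring in this way is in the spirit of the Ramanujam--Samuel theorem \cite[21.14]{EGA}.

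In \S\ref{sec:singular} the parameter space is singular. As a substitute for an ample divisor, we use the boundary of a single affine open subset $V\subset Y$. After modifying the two factors of $X\times S$ separately, the moving part of this boundary becomes a Cartier divisor. Its degree on a vertical curve is a sum of two nonnegative terms, one for each factor. The negativity lemma then shows that a curve is contracted in $Y$ exactly when its two projections are.

Group actions are treated in \S\ref{sec:actions}. The idea of deducing their regularity from rigidity is Koll\'ar's. Examples are in \S\ref{sec:examples}, and Appendix~\ref{sec:appendix} states the standard facts that we use.

\section{Small modifications and minimal models}\label{sec:def}

Fix a noetherian scheme $B$. A \emph{space} is an algebraic space that is separated and of finite type over $B$. Group schemes are also separated and of finite type. Products and rational maps are taken over $B$. A \emph{variety} is an integral separated scheme of finite type over an algebraically closed field $k$.

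\subsection{Small modifications}
An open subset of a space is \emph{large} if it contains every point of codimension at most $1$. We write $\Dom(\psi)$ for the domain of definition of a rational map $\psi$.

\begin{definition}
A birational map $\phi:X_1\rat X_2$ between normal integral spaces is a \emph{small modification} if it restricts to an isomorphism between large open subsets of $X_1$ and $X_2$.
\end{definition}

The largest open subset of $X_1$ on which $\phi$ is an isomorphism is the preimage of $\Dom(\phi^{-1})$ in $\Dom(\phi)$. By Lemma~\ref{lem:graph}, it commutes with smooth base change. Hence being small, or being an isomorphism, can be checked after a smooth surjective base change.

\subsection{Minimal models}\label{sec:minimal}
In this subsection, $B$ is excellent and integral with a fixed dualizing complex. Normal spaces then have canonical divisors. As in \cite{Kol25}, we do not require minimal models to be $\mathbb Q$-factorial.

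\begin{definition}
A proper dominant morphism $X\to B$ from a normal integral space is a \emph{minimal model} if $X$ has terminal singularities and $K_X$ is nef over $B$.
\end{definition}

The following lemma is a standard argument; compare \cite[Theorem~3.52]{KM98}.

\begin{lemma}\label{lem:small}
Let $X_1,X_2\to B$ be minimal models and $T\to B$ a smooth morphism with geometrically connected fibers. Then every birational map $X_1\times T\rat X_2\times T$ over $T$ is small.
\end{lemma}

\begin{proof}
The spaces $Z_i=X_i\times T$ are terminal by Lemma~\ref{lem:terminal}, and $K_{Z_i}$ is nef over $T$. Let $W$ be the normalized graph, with projections $p_i:W\to Z_i$. Write $K_W=p_i^*K_{Z_i}+E_i$. Then $E_i$ is effective, and its components are exactly the $p_i$-exceptional divisors. The divisor
\[ E_1-E_2=p_2^*K_{Z_2}-p_1^*K_{Z_1} \]
is $p_1$-nef and satisfies $p_{1*}(E_1-E_2)\le0$. Lemma~\ref{lem:negativity} gives $E_1\le E_2$, and by symmetry $E_1=E_2$. Thus $p_1$ and $p_2$ contract the same divisors.
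\end{proof}

\section{Smooth parameter spaces}\label{sec:smooth}

In this section $B$ is any noetherian scheme. Our goal is the following.

\begin{theorem}\label{thm:smooth}
Let $T\to B$ be a smooth morphism with geometrically connected fibers and a section $t_0$. Let $X\to B$ and $f:Y\to T$ be proper morphisms from normal integral spaces, and let $\phi:X\times T\rat Y$ be a small modification over $T$. Set $X'=f^{-1}(t_0(B))$. Then $X'$ is normal and integral, and $\phi$ factors as
\[ X\times T\overset{\sigma\times\id}{\rat}X'\times T\xrightarrow{\ \theta\ }Y, \]
where $\sigma:X\rat X'$ is a small modification and $\theta$ is an isomorphism over $T$.
\end{theorem}

\subsection{Extension along a section}
The local ingredient does not involve properness.

\begin{proposition}\label{prop:extension}
Let $X$ be a normal space, $Z\to X$ a smooth morphism with a section $e$, and $\psi:Z\rat Y$ a rational map of spaces. Assume that $U=e^{-1}(\Dom(\psi))$ is large in $X$, and that $\psi\circ e|_U$ extends to a morphism $\psi_0:X\to Y$. Then $e(X)\subset\Dom(\psi)$.
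\end{proposition}

\begin{proof}
By Lemma~\ref{lem:graph}, we may work \'etale locally around a point of $e(X)$. Thus we may assume that $B$ is affine, that $X=\Spec A$ for a normal domain $A$, and that $Z=\Spec P$. We may also assume that $\psi_0$ lifts to an affine \'etale chart $V=\Spec Q\to Y$, and that $I/I^2$ is free, where $I\subset P$ is the ideal of the section. The $I$-adic completion of $P$ is then the domain $\hat P=A[[t_1,\dots,t_d]]$.

Let $U_m\subset\Spec P/I^{m+1}$ be the open subscheme with underlying set $U$. Since $V\to Y$ is \'etale, the chosen lift of $\psi_0|_U$ extends uniquely to a lift $U_m\to V$ of $\psi|_{U_m}$. The $A$-module $P/I^{m+1}$ is finite and free, $A$ is normal, and $U$ is large. Hence
\[ \Gamma(U_m,\cO)=P/I^{m+1}. \]
We obtain compatible homomorphisms $Q\to P/I^{m+1}$, and so a morphism $\hat\psi:\hat Z=\Spec\hat P\to Y$ over $B$.

Let $\hat Z^\circ\subset\hat Z$ be the preimage of $\Dom(\psi)$. The equalizer of $\hat\psi$ and $\psi$ is a closed subscheme of $\hat Z^\circ$ containing every $U_m$. By Krull's intersection theorem, its ideal vanishes at the generic point of $U$. Since $\hat Z^\circ$ is integral, $\hat\psi=\psi$ on all of $\hat Z^\circ$.

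Let $\Gamma\subset Z\times Y$ be the closure of the graph of $\psi$. Scheme-theoretic closure commutes with the flat base change $\hat Z\to Z$, so $\Gamma\times_Z\hat Z$ is the graph of $\hat\psi$. For $z\in e(X)$, the homomorphism $\cO_{Z,z}\to\cO_{\hat Z,z}$ is faithfully flat. Therefore $\Gamma\to Z$ is an isomorphism over $\Spec\cO_{Z,z}$, and hence over a neighborhood of $z$.
\end{proof}

\subsection{Transport between the fibers}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Define a rational map
\[ \psi:Y\times T\rat Y,\qquad \psi(y,t)=\phi\big(\pr_X\phi^{-1}(y),\,t\big). \]
It satisfies the identities of rational maps
\begin{equation}\label{eq:cocycle}
f(\psi(y,t))=t,\qquad \psi(\psi(y,t),t')=\psi(y,t').
\end{equation}
The smooth morphism $Y\times T\to Y$ has the section $e=(\id,f)$. If $\phi^{-1}$ is an isomorphism at $y$, then $\psi$ is defined at $e(y)$, and $\psi\circ e$ is the identity near $y$. Such points form a large open subset of $Y$. By Proposition~\ref{prop:extension}, $\psi$ is defined along $e(Y)$ and
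\begin{equation}\label{eq:unit}
\psi(y,f(y))=y.
\end{equation}

The morphism $f\times\id:Y\times T\to T\times T$ is proper. Let $O\subset T\times T$ be the complement of the image of the indeterminacy locus of $\psi$. It is open. It contains the diagonal, whose preimage is $e(Y)$.

We claim that $O=T\times T$. Let $t_1,t_3$ be geometric points of $T$ over the same geometric point $b$ of $B$. The conditions $(t_1,t_2)\in O$ and $(t_2,t_3)\in O$ are open in $t_2\in T_b$. The first holds for $t_2=t_1$ and the second for $t_2=t_3$. Since $T_b$ is irreducible, some $t_2$ satisfies both. By \eqref{eq:cocycle}, the rational map $(y,t,t')\mapsto\psi(y,t')$ is then defined at every point over $(t_1,t_2,t_3)$. Lemma~\ref{lem:graph}(2) gives $(t_1,t_3)\in O$, proving the claim.

Thus $\psi$ is a morphism. Set $p(y)=\psi(y,t_0)\in X'$. By \eqref{eq:cocycle} and \eqref{eq:unit}, the morphisms
\[ \theta=\psi|_{X'\times T}:X'\times T\to Y,\qquad (p,f):Y\to X'\times T \]
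are mutually inverse. In particular, $X'$ is normal and integral.

Finally, $\psi(\phi(x,t),t')=\phi(x,t')$ by definition, so \eqref{eq:cocycle} gives $p(\phi(x,t))=p(\phi(x,t'))$. By Lemma~\ref{lem:graph}(3), $p\circ\phi$ descends to a rational map $\sigma:X\rat X'$. Since $\sigma\times\id=\theta^{-1}\circ\phi$ is a small modification, so is $\sigma$.
\end{proof}

\section{Singular parameter spaces}\label{sec:singular}

This section proves Theorem~\ref{thm:main}, whose notation we keep. Points of varieties are closed unless stated otherwise. Apply Theorem~\ref{thm:smooth} with $T=S^{\sm}$, and replace $X$ by the resulting fiber $X'$. This preserves the assumptions (i) and (ii). From now on, we may thus assume that
\begin{equation}\label{eq:reduction}
\phi\text{ is an isomorphism over }S^{\sm}.
\end{equation}

A \emph{curve} in a variety will mean a morphism to it from a smooth projective connected curve $C$. Suppose that $c=(c_1,c_2)$ is a curve in a product $\tilde X\times\tilde S$, and that $N$ is a Cartier divisor on this product. We write
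\[ d(c)=\deg c^*\cO(N),\quad d_1(c)=\deg(c_1,s)^*\cO(N),\quad d_2(c)=\deg(x,c_2)^*\cO(N). \]
The last two numbers do not depend on the points $s\in\tilde S$ and $x\in\tilde X$. The main step is the following.

\begin{proposition}\label{prop:boundary}
Let $V\subset Y$ be a nonempty affine open subset. Then there exist normal varieties $\tilde X$ and $\tilde S$, a proper surjective generically finite morphism $\tilde X\to X$, a proper birational morphism $\tilde S\to S$, and an effective Cartier divisor $N$ on $Z=\tilde X\times\tilde S$ with the following properties.
\begin{enumerate}
\item If a curve $c$ in $Z$ lies over a point of $f(V)$, then
\[ d(c)=d_1(c)+d_2(c),\qquad d_1(c)\ge0,\qquad d_2(c)\ge0. \]
\item Let $W$ be the normalized graph of $Z\rat Y$, with projections $g:W\to Z$ and $h:W\to Y$. Then $h^{-1}(V)=W\setminus g^{-1}(N)$.
\end{enumerate}
Moreover, $\tilde S$ can be chosen to dominate any given proper birational model over $S$.
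\end{proposition}

\subsection{The moving part of the boundary}
Choose nonzero generators $u_0=1,u_1,\dots,u_r$ of the $k$-algebra $\Gamma(V,\cO)$. We view them as rational functions on $X\times S$.

\begin{lemma}\label{lem:moving}
There exist $\tilde X$ and $\tilde S$ as in Proposition~\ref{prop:boundary}, and effective Cartier divisors $N_0,\dots,N_r$ on $Z=\tilde X\times\tilde S$ with $N_j-N_0=\dv(u_j)$, satisfying the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The intersection $\bigcap_jN_j$ contains no slice $\tilde X\times\{s\}$, no slice $\{x\}\times\tilde S$, and no prime divisor.
\item If $s,s'\in\tilde S$ lie over the same point of $f(V)$, then the restrictions of $\cO(N_0)$ to $\tilde X\times\{s\}$ and $\tilde X\times\{s'\}$ are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an alteration $X_1\to X$ with $X_1$ smooth and projective \cite{dJ96}. We first modify $S$, and then $X_1$.

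Call a prime divisor of $X_1\times S$ horizontal if it dominates $S$. Flatten the horizontal components of the divisors $\dv(u_j)$ using the Hilbert scheme of $X_1$. This gives a proper birational morphism $\tilde S\to S$, with $\tilde S$ normal, such that their transforms in $X_1\times\tilde S$ contain no slice $X_1\times\{s\}$. They are Cartier by Lemma~\ref{lem:RS}. These properties persist on any higher normal model of $\tilde S$.

Write $\dv(u_j)=H_j+\pr_2^*D_j$ with $H_j$ horizontal. Then $\pr_2^*D_j$ is Cartier, so $D_j$ is Cartier by flat descent. After a normalized blowup of $\tilde S$, the fractional ideal $\sum_j\cO(-D_j)$ equals $\cO(-D)$ for a Cartier divisor $D$. The divisors $D_j-D$ are then effective with no common point. Taking the minimum coefficientwise, set
\[ H=-\min_jH_j,\qquad N_j'=(H_j+H)+\pr_2^*(D_j-D). \]
These are effective Cartier divisors with $N_j'-N_0'=\dv(u_j)$. Their intersection contains no slice $X_1\times\{s\}$ and no prime divisor.

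\medskip

Let us check (b) for $N_0'$. Since $H_0=0$, the restriction of $\cO(N_0')$ to a slice $X_1\times\{s\}$ is that of $\cO(H)$. Consider its classifying morphism
\[ \beta:\tilde S\to\Pic_{X_1}. \]
The image lies in a translate of the abelian variety $(\Pic^\circ_{X_1})_{\mathrm{red}}$. In case (i), $\beta$ therefore factors through $S$, which proves (b).

In case (ii), let $s_0\in f(V)$. The fiber $Y_{s_0}$ is irreducible, so $V$ contains its generic point, and $\phi$ identifies this point with the generic point of $X\times\{s_0\}$. Hence every $u_j$ is regular at the generic point of $X_1\times\{s_0\}$. So the horizontal polar divisor $H$, taken on $X_1\times S$, contains no slice over a neighborhood of $s_0$. It is Cartier there by Lemma~\ref{lem:RS}. Thus $\beta$ factors through $S$ over this neighborhood, which again proves (b).

\medskip

Let $\mathcal I$ be the ideal sheaf of $\bigcap_jN_j'$, and set
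\[ \mathfrak a=\sum_{s\in\tilde S}\mathcal I\cdot\cO_{X_1\times\{s\}}\ \subset\ \cO_{X_1}. \]
This is a nonzero coherent ideal. Let $\tilde X\to X_1$ be its normalized blowup, and write $\mathfrak a\cO_{\tilde X}=\cO(-F)$. Define $N_j$ to be the pullback of $N_j'$ minus $F\times\tilde S$.

For a prime divisor $E\subset\tilde X$, the multiplicity of the pullback of $N_j'$ along $E\times\tilde S$ can be computed on a general slice $\tilde X\times\{s\}$. It is therefore at least $\ord_EF$, so $N_j$ is effective. Property (b) and the statement about the slices $\tilde X\times\{s\}$ are inherited from the $N_j'$.

At a point $x\in\tilde X$, the principal ideal $\mathfrak a\cO_{\tilde X,x}$ is generated by the equation of $N_j'|_{X_1\times\{s\}}$ for some $j$ and $s$. For this choice $(x,s)\notin N_j$, so $\bigcap_jN_j$ does not contain $\{x\}\times\tilde S$. In particular, a prime divisor in $\bigcap_jN_j$ would have to dominate $\tilde X$. It would then map onto a prime divisor in $\bigcap_jN_j'$, and there is none. This proves (a).
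\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
Take $N=N_0$ in Lemma~\ref{lem:moving}.

(1) By (b) and the seesaw theorem \cite[\S5]{Mum70}, the pullback of $\cO(N)$ under $\id\times c_2:\tilde X\times C\to Z$ has the form $\pr_1^*M_1\otimes\pr_2^*M_2$. Restricting to the graph of $c_1$ gives
\[ d(c)=\deg c_1^*M_1+\deg M_2=d_1(c)+d_2(c). \]
By (a), we can choose $s$ and $j$ such that the curve $(c_1,s)$ is not contained in $N_j$. Since $N_j\sim N$, we get $d_1(c)\ge0$. The same argument gives $d_2(c)\ge0$.

\medskip

(2) All the $u_j$ are regular outside $N$, so $W\setminus g^{-1}(N)\subset h^{-1}(V)$. For the converse, take the Stein factorization $h^{-1}(V)\to V'\to V$. The first morphism is proper and birational between normal varieties. By (1), $g^*N$ is nef over $V'$.

We claim that $g^*N$ is exceptional over $V'$. Otherwise, one of its components $E$ dominates a prime divisor of $V$. Since $\phi$ is small, $E$ also dominates a prime divisor of $X\times S$. As $Z\to X\times S$ is a morphism, $g(E)$ is then a prime divisor of $Z$, and it is contained in $N_0$. Every $u_j$ is regular at its generic point. Hence $g(E)$ lies in every $N_j=N_0+\dv(u_j)$, contradicting (a).

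Lemma~\ref{lem:negativity} now gives $g^*N\le0$ on $h^{-1}(V)$. Since $g^*N$ is effective, it is disjoint from $h^{-1}(V)$.
\end{proof}

\subsection{Contracted curves}
For a curve $c$ in $W$, we write $d(c)$ and $d_i(c)$ for the degrees of $g\circ c=(c_1,c_2)$.

\begin{lemma}\label{lem:contracted}
In Proposition~\ref{prop:boundary}, let $c:C\to W$ be a curve that lies over a point of $S$ and meets $h^{-1}(V)$.
\begin{enumerate}
\item The map $C\to Y$ is constant if and only if $d(c)=0$, that is, $d_1(c)=d_2(c)=0$.
\item The map $C\to X$ is constant if and only if $d_1(c)=0$.
\item Suppose that $S'\to S$ is proper and birational, that $\phi$ induces an open immersion $X^{\sm}\times S'\subset Y$, and that $\tilde S$ dominates $S'$. Then $C\to S'$ is constant if and only if $d_2(c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{prop:boundary}(2), the curve is not contained in $g^{-1}(N)$. Hence $d(c)=0$ if and only if it is disjoint from $g^{-1}(N)$, or equivalently $C\to Y$ factors through $V$. Since $V$ is affine and meets the image of $C$, this holds if and only if $C\to Y$ is constant. The last condition comes from Proposition~\ref{prop:boundary}(1).

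(2) Some point of $(c_1,c_2)$ lies outside $N$. Thus, for general $s\in\tilde S$, the curve $(c_1,s)$ is not contained in $N$ and lies over $S^{\sm}$. By \eqref{eq:reduction}, $g$ is an isomorphism near this curve, so we may view it as a curve in $W$ meeting $h^{-1}(V)$. Its degree is $d_1(c)$, and its map to $Y$ is $C\to X=Y_s$. Now apply (1) to it.

(3) Apply the same argument to the curve $(x,c_2)$ for a general $x\in\tilde X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let us first show that the rational map $p:Y\rat X$ is a morphism. Let $\Gamma\subset Y\times X$ be the closure of its graph. Fix $y\in Y$, and apply Proposition~\ref{prop:boundary} to an affine neighborhood $V$ of $y$. The fiber $\Gamma_y$ is the image of $h^{-1}(y)$ in $X$. By Lemma~\ref{lem:contracted}(1) and (2), every curve in $h^{-1}(y)$ is constant in $X$. Hence $\Gamma_y$ is finite. The morphism $\Gamma\to Y$ is therefore finite and birational, so it is an isomorphism because $Y$ is normal.

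\medskip

The morphism $(p,f):p^{-1}(X^{\sm})\to X^{\sm}\times S$ is proper and small. Apply Theorem~\ref{thm:smooth} over the base $B=S$, with $T=X^{\sm}\times S$ and with $S$ in the role of $X$. We obtain
\[ p^{-1}(X^{\sm})\cong X^{\sm}\times S' \]
for a small proper birational morphism $S'\to S$. Here $S'$ is a fiber of $p$, so it is a normal variety. From now on, choose $\tilde S$ to dominate $S'$. The argument of the first paragraph, with Lemma~\ref{lem:contracted}(3) in place of (2), shows that $q:Y\rat S'$ is a morphism.

\medskip

We now have a proper birational morphism $(p,q):Y\to X\times S'$. Suppose that it contracts an irreducible curve of $Y$. Choose $V$ meeting this curve, and a curve $c$ in $W$ mapping onto it. Both $C\to X$ and $C\to S'$ are constant, so $d_1(c)=d_2(c)=0$ by Lemma~\ref{lem:contracted}. The same lemma then says that $C\to Y$ is constant, a contradiction. Hence $(p,q)$ is finite, and it is an isomorphism because $X\times S'$ is normal.

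For uniqueness, note that the two factors, with their birational maps from $X$ and $S$, are the birational transforms in $Y$ of general slices. If $f$ is equidimensional, then $S'\to S$ is finite and hence an isomorphism.
\end{proof}

\section{Group actions and N\'eron models}\label{sec:actions}

We now prove Theorem~\ref{thm:main2}, apart from the example in item (3).

\subsection{Regularity of rational actions}
Let $B$ be a noetherian integral scheme, $G\to B$ a smooth group scheme with connected fibers, and $X\to B$ a proper dominant morphism from a normal integral space. A \emph{rational action} is a rational map $\mu:G\times X\rat X$ such that $\mu(g,\mu(g',x))=\mu(gg',x)$ and the map
\[ \Phi=(\pr_G,\mu):G\times X\rat G\times X \]
is birational. It is determined by its restriction over the generic point of $B$.

\begin{theorem}\label{thm:action}
Assume that $\Phi$ is small over an open subset $T\subset G$ that surjects onto $B$. Then $\mu$ is a regular action of $G$ on $X$.
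\end{theorem}

\begin{proof}
By Lemma~\ref{lem:graph}, we may make the base change $T\to B$, and so assume that $T$ has a section. Theorem~\ref{thm:smooth} gives
\[ \mu(g,x)=\theta_g(\sigma(x))\qquad\text{for}\quad g\in T, \]
where $\sigma:X\rat X'$ is birational and $\theta:T\times X'\to T\times X$ is an isomorphism over $T$.

Consider the open set of pairs $(g,g')$ with $g,g',gg'\in T$. It is smooth and surjective over $B$. Over this set, associativity reads $\theta_{gg'}\circ\sigma=\theta_g\circ\sigma\circ\theta_{g'}\circ\sigma$, or
\[ \sigma=\theta_g^{-1}\circ\theta_{gg'}\circ\theta_{g'}^{-1}. \]
The right side is an isomorphism, so $\sigma$ is an isomorphism. Thus $\Phi$ is an isomorphism over $T$.

The multiplication $T\times T\to G$ is smooth and surjective. By associativity, the pullback of $\Phi$ under it is a composition of two isomorphisms. Hence $\Phi$ is an isomorphism, and $\mu$ is an associative morphism. The identity section acts by an idempotent automorphism, and therefore trivially.
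\end{proof}

\begin{corollary}\label{cor:action}
Let $B$ be as in \S\ref{sec:minimal} and $X\to B$ a minimal model. Then every rational action of $G$ on $X$ is regular.
\end{corollary}

\begin{proof}
The map $\Phi$ is small by Lemma~\ref{lem:small}.
\end{proof}

\subsection{Minimal models of abelian varieties}

\begin{corollary}\label{cor:neron}
Let $B$ be an excellent Dedekind scheme and $X\to B$ a minimal model whose generic fiber is a torsor under an abelian variety $A$. Let $P$ and $Q$ be the N\'eron models of $A$ and $X_K$, and let $X^\circ\subset X$ be the smooth locus of $X\to B$.
\begin{enumerate}
\item The action of $A$ on $X_K$ extends to an action of the neutral component $P^\circ$ on $X$.
\item The natural morphism $X^\circ\to Q$ is an open immersion. It is an isomorphism if $X$ is regular.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is a special case of Corollary~\ref{cor:action}.

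(2) We follow \cite[\S3]{Kol25}. Every nonempty fiber of $Q$ is a torsor under the corresponding fiber of $P$ \cite[\S6.5]{BLR90}. The morphism $X^\circ\to Q$ is $P^\circ$-equivariant, so its fibers over a connected component of a geometric fiber of $Q$ are all isomorphic. Both sides have the same relative dimension, so the morphism is quasi-finite. It is also birational and separated, and Zariski's main theorem shows that it is an open immersion.

Suppose that $X$ is regular. Over a strict henselization of $B$, every component of the closed fiber of $Q$ meets a section. Its generic point extends to a section of $X$ by properness, and this section lies in $X^\circ$ by \cite[Proposition~3.1.2]{BLR90}. Hence the $P^\circ$-stable image of $X^\circ$ meets every component of every fiber, so it is all of $Q$.
\end{proof}

Finally, let $B$ be a smooth curve over an algebraically closed field of characteristic $0$, and let $X\to B$ be a minimal model of an abelian variety of dimension $n$. Write a closed fiber as $X_b=\sum_im_iE_i$. By Lemma~\ref{lem:small}, the multiplicities $m_i$ do not depend on the minimal model.

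\begin{proposition}\label{prop:gcd}
If $n\le2$ and $\gcd(m_i)=1$, then $m_i=1$ for some $i$.
\end{proposition}

\begin{proof}
We may choose $X$ projective and $\mathbb Q$-factorial \cite[(16.5)]{Kol25}. After shrinking $B$, there is a canonical divisor supported on $X_b$. It is nef over $B$, so by Zariski's lemma it equals $\lambda X_b$ for some $\lambda\in\mathbb Q$. All the $\lambda m_i$ are integers, so $\lambda\in\mathbb Z$ and $K_X$ is Cartier.

Every $E_i$ is then Cartier. Indeed, $X$ is smooth if $n=1$, and on a terminal threefold of index $1$ every $\mathbb Q$-Cartier Weil divisor is Cartier \cite[Lemma~5.1]{Kaw88}. Intersecting $X_b$ with the zero section writes $1$ as a nonnegative integral combination of the $m_i$.
\end{proof}

\section{Examples}\label{sec:examples}

The first three examples explain the assumptions of our theorems. The last one completes the proof of Theorem~\ref{thm:main2}.

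\begin{example}[{\cite[Example~10]{Kol25}}]
Let $E$ be a smooth plane cubic, $S$ the affine cone over it, and $\pi:S\rat E$ the projection. Then $(x,s)\mapsto(x+\pi(s),s)$ is a small modification of $E\times S$ that is not a morphism. Neither $E$ nor $S$ has a nontrivial small modification as in Theorem~\ref{thm:main}, so the theorem fails without (i) and (ii).
\end{example}

\begin{example}[The factor $S'$]
Let $S=(xy=zw)\subset\mathbb A^4$, and let $S'\to S$ be a small resolution. Then $S$ satisfies (i), and $Y=X\times S'$ is a small modification of $X\times S$. Hence $S'$ cannot be omitted when $f$ is not equidimensional, even if $f$ is projective.
\end{example}

\begin{example}[Properness]
The group $\mathbb G_a^2$ acts rationally on $\mathbb A^2\setminus\{0\}$ by translations. The map $\Phi$ is small, and the action is defined along the identity section, as Proposition~\ref{prop:extension} predicts. It is not regular, so Theorem~\ref{thm:action} needs properness.
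\end{example}

\begin{example}[A fiber with multiplicities $2$, $3$ and $6$]\label{ex:gcd}
Assume that $\operatorname{char}k=0$, and let $\zeta$ be a primitive sixth root of unity. Take any elliptic curve $E$ and an elliptic curve $E'$ with $j$-invariant $0$. On $M=E\times E'\times E'\times\mathbb A^1$, consider the automorphism
\[ \gamma(x,y,z,u)=(-x,\ \zeta^4y,\ \zeta^4z,\ \zeta u). \]
It preserves a nowhere vanishing $4$-form, so $\bar X=M/\langle\gamma\rangle$ has canonical singularities and trivial canonical class. The function $t=u^6$ defines a projective morphism $\bar X\to\mathbb A^1$ whose generic fiber is an abelian threefold. Its central fiber is irreducible of multiplicity $6$.

Let $X\to\bar X$ be a projective crepant terminalization \cite[Corollary~1.4.3]{BCHM10}. Then $X\to\mathbb A^1$ is a minimal model, and the exceptional divisors are exactly the crepant divisors over $\bar X$. At their fixed points, the nontrivial powers of $\gamma$ act with the following weights.
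\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
element & $\gamma$ & $\gamma^2$ & $\gamma^3$ & $\gamma^4$ & $\gamma^5$ \\ \hline
$6\cdot\text{weights}$ & $(3,4,4,1)$ & $(0,2,2,2)$ & $(3,0,0,3)$ & $(0,4,4,4)$ & $(3,2,2,5)$ \\ \hline
sum of weights & $2$ & $1$ & $1$ & $2$ & $2$ \\ \hline
\end{tabular}
\end{center}
Over a Gorenstein cyclic quotient singularity, the crepant exceptional divisors are the monomial valuations given by the elements whose weights sum to $1$ \cite[\S4]{Rei87}. Here these elements are $\gamma^2$ and $\gamma^3$. Their valuations take the values $2$ and $3$ on $t=u^6$.

Thus the multiplicities occurring in $X_0$ are exactly $2$, $3$ and $6$. They have greatest common divisor $1$, yet no component is reduced. Taking the product with a constant abelian variety gives an example in every relative dimension $n\ge3$.
\end{example}

\appendix

\section{Standard facts}\label{sec:appendix}

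\begin{lemma}\label{lem:graph}
Let $\psi:Z\rat Y$ be a rational map of spaces with $Z$ reduced, and let $q:Z'\to Z$ be smooth.
\begin{enumerate}
\item $\Dom(\psi)$ is the largest open subset over which the closure of the graph maps isomorphically to $Z$.
\item $\Dom(\psi\circ q)=q^{-1}(\Dom(\psi))$.
\item If $q$ is surjective, then a rational map $Z'\rat Y$ whose two pullbacks to $Z'\times_ZZ'$ agree descends to $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $Y$ is separated. (2) follows from (1), since scheme-theoretic closure commutes with flat base change and isomorphisms satisfy faithfully flat descent. In (3), item (2) shows that the domain of definition is the preimage of an open subset of $Z$, and we conclude by descent of morphisms.
\end{proof}

\begin{lemma}[Negativity lemma]\label{lem:negativity}
Let $h:W\to Y$ be a proper birational morphism of normal integral spaces over an excellent scheme. If a $\mathbb Q$-Cartier divisor $D$ is $h$-nef and $h_*D\le0$, then $D\le0$.
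\end{lemma}

For varieties this is \cite[Lemma~3.39]{KM98}, and for projective morphisms of excellent schemes see \cite[\S2]{BMP23}. The general case reduces to the latter by \'etale localization on $Y$ and Chow's lemma.

\begin{lemma}[{Ramanujam--Samuel, \cite[21.14.1 and 21.14.3]{EGA}}]\label{lem:RS}
Let $X$ be a smooth variety and $S$ a normal variety. Then a prime divisor of $X\times S$ that contains no slice $X\times\{s\}$ is Cartier.
\end{lemma}

We include a proof of the last fact to make clear that it does not depend on resolution of singularities.

\begin{lemma}\label{lem:terminal}
Let $B$ be as in \S\ref{sec:minimal} and $Z\to X$ a smooth morphism of normal spaces. If $X$ is terminal, then so is $Z$.
\end{lemma}

\begin{proof}
Being terminal is \'etale local \cite[2.15]{Kol13}, so we may assume that $X$ is an integral affine scheme and $Z=\mathbb A^d_X$. Let $E$ be an exceptional divisor over $Z$. If $\ord_E$ is trivial on the function field of $X$, then $Z$ is regular at the generic point of the center of $E$. Hence the discrepancy $a(E,Z)$ is positive.

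Otherwise, let $v$ be the restriction of $\ord_E$ to this field, and let $x\in X$ be its center. By the dimension formula, the residue field of $\ord_E$ has transcendence degree $\dim\cO_{X,x}+d-1$ over $k(x)$. It has transcendence degree at most $d$ over the residue field of $v$. Hence $v$ is divisorial, and we can write $v=c\cdot\ord_F$ for a prime divisor $F$ on a normal birational model $X_1\to X$.

The center of $E$ on $\mathbb A^d_{X_1}$ lies over the generic point of $F$, where this scheme is regular. Therefore
\[ a(E,Z)=a(E,\mathbb A^d_{X_1})+c\cdot a(F,X), \]
and both terms are nonnegative. If $F$ is exceptional over $X$, then the second term is positive. If not, then we may take $X_1=X$, and the first term is positive.
\end{proof}

\end{document}
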